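\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{xspace}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\TDS}{\textsf{TDS}\xspace}
\newcommand{\DS}{\mathrm{DS}_{\lambda}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Miss}{\mathsf{Miss}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator*{\opt}{opt}

\newtheorem{problem}{Problem}

\hideLIPIcs
\nolinenumbers

\title{The Target Discounted-Sum Problem Is Undecidable for Stochastic Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
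\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{discounted sum, stochastic games, Markov decision processes, undecidability}

\begin{document}

\maketitle

\begin{abstract}
In a stochastic game with a \emph{target discounted-sum} (\TDS) objective, one player maximizes and the other minimizes the probability that the discounted sum of the rewards equals a given rational number. Bertrand, Ghorpade, Rajasekaran, Rubin and Vardi recently computed this probability for Markov chains, and computed the value of the game when the maximizer is confined to finite memory.

We prove that the unrestricted value is uncomputable. For every rational discount factor whose inverse is not an integer, no algorithm separates the games of value $0$ from the games of value at least $1-\varepsilon$, and the numbers that occur as values are exactly the upper semicomputable reals in $[0,1]$. The games have perfect information, scalar rewards and a single discount factor. For Markov decision processes, it is undecidable whether the optimal probability exceeds $1/2$.

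In contrast, the value of a threshold objective can be computed to any precision, for every rational discount factor and with no slack in the threshold. The two results give a dichotomy for piecewise-constant utilities of the discounted sum. The value can be approximated if and only if the inverse discount factor is an integer or the utility lies, at every point, between its two one-sided limits.
\end{abstract}

\section{Introduction}

\subparagraph*{Exact targets for discounted sums}
Fix a rational discount factor $\lambda\in(0,1)$. The discounted sum of a bounded sequence of rewards is $\DS(r_0r_1\cdots):=\sum_{i\ge0}r_i\lambda^i$. Optimizing its expectation is a classical and well understood task~\cite{Put94}. Much less is known about making it equal to a prescribed number. The \emph{target discounted-sum problem} (\TDS) of Boker, Henzinger and Otop~\cite{BHO15} is to decide whether a rational $t$ is the discounted sum of a sequence over a given finite set of rewards. It is still open~\cite{Bok26}, and so is its two-player version, posed by Hunter and Raskin~\cite{HR14}.

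Bertrand, Ghorpade, Rajasekaran, Rubin and Vardi~\cite{BGRRV26} showed that the problem becomes tractable when the rewards are drawn at random. In a finite Markov chain, the probability of hitting $t$ is rational and computable, because only a regular set of sequences contributes to it. They extended this to Markov decision processes (MDPs) and stochastic games, provided that the player who aims at the target uses finite memory. They also showed that this proviso can change the value. The problem without it contains \TDS and remained unresolved.

\subparagraph*{\TDS objectives in stochastic games}
We settle the unrestricted problem.

\begin{problem}[Stochastic \TDS game]\label{prob:game}~\\
{\bf Given:} a finite turn-based stochastic game with integer rewards, a rational discount factor $\lambda\in(0,1)$, and a rational target $t$.\\
{\bf Compute:} the largest probability of the event $\DS=t$ that the maximizer can secure against the minimizer, when both players may use arbitrary strategies.
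\end{problem}

If $1/\lambda$ is an integer, the objective is $\omega$-regular and the value is a computable rational number. Our main result (\cref{thm:main}) is that for \emph{every other} rational $\lambda$, \cref{prob:game} cannot be solved even approximately: no algorithm computes the value with an error smaller than $1/2$. This holds for any fixed target and for a fixed set of rewards. We also determine which numbers are values. They are exactly the upper semicomputable reals in $[0,1]$, so there is a single finite game whose value is not a computable real.

The proof uses the \emph{residual}, the amount that the future rewards must sum to for the target to be met. When $1/\lambda$ is not an integer, a player who chooses the rewards can steer the residual into any small interval, and can thereby store any finite word in it. The following steps expand the residual and expose this word bit by bit. A player who announces a wrong bit pushes the residual out of a fixed window, and the opponent punishes this. So the residual is a commitment device: the player has to spell out the stored word, whatever coin tosses are observed in the meantime. We let the minimizer commit to a run of a counter machine, which the maximizer and the coins then check.

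The same device applies to MDPs. We show that it is undecidable whether the optimal probability of hitting the target exceeds $1/2$ (\cref{thm:mdp}). Hence the unrestricted supremum, whose computation is left open in~\cite{BGRRV26}, cannot be computed exactly.

\subparagraph*{Thresholds and step utilities}
The paper~\cite{BGRRV26} approximates the probability that the discounted sum of a Markov chain exceeds a threshold. It asks for the complexity of this task and proposes extending it to systems with players. We show that the value of a threshold objective in a stochastic game can be computed to any precision $\varepsilon$, for every rational $\lambda$ (\cref{thm:threshold}). For Markov chains and MDPs, the running time is pseudo-polynomial in the input and polynomial in $1/\varepsilon$.

Targets and thresholds are both instances of maximizing the expectation of $u(\DS)$ for a step function $u$. Say that $u$ has a \emph{spike} at $t$ if $u(t)$ is strictly above, or strictly below, both one-sided limits of $u$ at $t$. We obtain a complete classification (\cref{thm:dichotomy}): the value can be approximated if and only if $1/\lambda$ is an integer or $u$ has no spike.

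Our reductions need random transitions. They do not settle \TDS itself, nor the deterministic games of~\cite{HR14}.

\subparagraph*{More related work}
Hunter and Raskin~\cite{HR14} solve deterministic games in which the discounted sum must lie in a finite union of intervals, provided there are no singleton intervals and no singleton gaps. Our dichotomy shows that, for stochastic games and non-integer $1/\lambda$, their restriction is exactly the boundary of computability. Step utilities in MDPs are optimized in~\cite{BGRRV26cat} for integer $1/\lambda$. For threshold objectives, optimality equations are known for MDPs~\cite{Whi93} and for games~\cite{AHKKM26}, and the algorithms of~\cite{BCFNS13,RRS17} allow the threshold to be perturbed. Comparing discounted-sum automata is undecidable when several discount factors are allowed~\cite{BH23}.

Several of our tools have earlier sources. Checking a computation by comparing two exponentially small probabilities is due to Freivalds~\cite{Fre81} and to Condon and Lipton~\cite{CL89}; see~\cite{Rot24} for an exposition and~\cite{YS10} for automata that restart. That technique makes the value of \emph{unobservable} MDPs inapproximable~\cite{MHC03}. In our games everything is observable, and the commitment takes the place of the missing observations. Detecting a faulty counter machine run by a choice of linear test is in the spirit of~\cite{ABK22}. Our steering lemma adapts the right-to-left digit algorithm for rational bases~\cite{AFS08}, and is an elementary case of the density of polynomial values at non-Pisot numbers~\cite{Fen16}. The growth of the denominators of residuals is exploited in~\cite{BHO15,BGRRV26}, and the rounding of monotone value functions follows~\cite{HKLOS14}.

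\section{Preliminaries}\label{sec:prel}

Throughout, $\lambda=p/q\in(0,1)$ is in lowest terms. Thus $1/\lambda$ is an integer exactly when $p=1$.

\subparagraph*{Stochastic games}
We use the model of~\cite{BGRRV26}. A \emph{stochastic game} (SG) $\G$ over a finite alphabet $\Sigma\subset\Z$ has a finite set $S$ of states, each owned by $\Max$ or by $\Min$, and an initial state $s_\init$. Every state $s$ has a finite non-empty set of actions. An action $a$ at $s$ has a reward $\ell(s,a)\in\Sigma$ and leads to the state $s'$ with rational probability $P(s,a,s')$. An \emph{MDP} is an SG in which $\Max$ owns every state.

A \emph{strategy} of a player maps each finite history ending in one of that player's states to a distribution over actions. Strategies $\alpha$ of $\Max$ and $\beta$ of $\Min$ induce a probability measure on plays, and $\DS$ denotes the discounted sum of the rewards of the play. For a bounded Borel \emph{utility} $u\colon\R\to\R$, the \emph{value} is
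\[
V_\G(u):=\sup_\alpha\,\inf_\beta\ \E^{\alpha,\beta}[u(\DS)].
\]
We write $V_\G^{=t}$ when $u$ is the indicator function of $\{t\}$. We say that $\Max$ \emph{guarantees} $v$ if she has a strategy whose expected utility is at least $v$ against every $\beta$. Likewise $\Min$ \emph{guarantees} $v$ if he has a strategy whose expected utility is at most $v$ against every $\alpha$. These statements imply $V_\G(u)\ge v$ and $V_\G(u)\le v$, respectively. In equations, $\opt_a$ is a maximum over the actions at a state of $\Max$ and a minimum at a state of $\Min$.

\subparagraph*{Residuals}
Let $\mu:=\max_{r\in\Sigma}|r|$ and $R:=(\mu+1)/(1-\lambda)$, so that $|\DS|<R$ on every play. The \emph{residuals} of a target $t$ along $r_0r_1\cdots$ are $x_0:=t$ and $x_{n+1}:=(x_n-r_n)/\lambda$. They satisfy
\begin{equation}\label{eq:residual}
\DS(r_0r_1\cdots)-t=\lambda^n\bigl(\DS(r_nr_{n+1}\cdots)-x_n\bigr).
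\end{equation}
Together with $(R-\mu)/\lambda>R$, this gives the following.

\begin{proposition}\label{prop:residual}
The discounted sum equals $t$ if and only if the residuals are bounded, if and only if they all lie in $[-R,R]$. If $x_n>R$, then $x_{n+1}>R$ and $\DS<t$. If $x_n<-R$, then $x_{n+1}<-R$ and $\DS>t$.
\end{proposition}

\subparagraph*{Computability}
A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. Some such numbers in $[0,1]$ are not computable. The set of Turing machines that halt on infinitely many inputs is $\Pi^0_2$-complete~\cite{Soa87}. For $o=o_1\cdots o_n\in\{0,1\}^*$ we write $0.o:=\sum_i o_i2^{-i}$.

\section{The value of stochastic \TDS games}\label{sec:main}

\begin{theorem}[Uncomputability of the value]\label{thm:main}
Let $\lambda\in(0,1)\cap\Q$ with $1/\lambda\notin\Z$, and let $t\in\Q$. There is a finite alphabet $\Sigma\subset\Z$ such that the following hold for SGs $\G$ over $\Sigma$.
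\begin{enumerate}
\item For every rational $\varepsilon\in(0,1)$, it is undecidable whether $V_\G^{=t}=0$, even under the promise that $V_\G^{=t}=0$ or $V_\G^{=t}\ge1-\varepsilon$.
\item The values $V_\G^{=t}$ are exactly the upper semicomputable reals in $[0,1]$.
\item Without the promise, deciding whether $V_\G^{=t}=0$ is $\Pi^0_2$-complete.
\end{enumerate}
\end{theorem}

The proof goes through an intermediate model. It is a finite probabilistic automaton that reads a word fixed in advance, under the supervision of a challenger.

\begin{definition}[Verifier]\label{def:verifier}
A \emph{verifier} $\V$ has a finite set of states, including a non-terminal initial state $z_\init$ and three \emph{terminal} states $\acc$, $\rej$ and $\rep$ (accept, reject, repeat), and a finite set of \emph{moves}. In a non-terminal state $z$, it reads a bit $\sigma$, a challenger picks a move $\kappa$, and the next state is drawn from a rational distribution $\delta(z,\sigma,\kappa)$. A \emph{policy} $\chi$ of the challenger picks moves, possibly at random, as a function of the run so far. Let $\acc(w,\chi)$ and $\rej(w,\chi)$ be the probabilities of reaching $\acc$ and $\rej$ on the word $w$. For $\gamma\in(0,1]$, the verifier is
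\begin{itemize}
\item \emph{$\gamma$-sound} if for every $w\in\{0,1\}^\omega$ some fixed sequence of moves $\chi$ satisfies
\[(1-\gamma)\,\acc(w,\chi)\le\gamma\,\rej(w,\chi);\]
\item \emph{$\gamma$-complete} if there are $w\in\{0,1\}^*$ and $\eta>0$ such that, for every policy $\chi$, the run terminates by the end of $w$, $\acc(w,\chi)\ge\eta$, and
\[(1-\gamma)\,\acc(w,\chi)\ge\gamma\,\rej(w,\chi).\]
\end{itemize}
\end{definition}

These inequalities compare $\gamma$ with the probability of acceptance conditioned on a verdict being reached. The first building block turns this conditional probability into the value of a game.

\begin{theorem}\label{thm:simulation}
Let $p\ge2$ and $M>0$. There is a finite alphabet $\Sigma\subset\Z$ such that, from any verifier $\V$, one can construct an SG $\G_\V$ over $\Sigma$ with the following properties for every target $t\in[-M,M]$ and the objective $\DS=t$.
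\begin{enumerate}
\item If $\V$ is $\gamma$-sound, then $\Max$ guarantees $1-\gamma$.
\item If $\V$ is $\gamma$-complete, then $\Min$ guarantees $1-\gamma$.
\end{enumerate}
\end{theorem}

The second building block supplies the verifiers. For $U\subseteq\{0,1\}^*$, let $\xi(U):=\sup\{0.o\mid o\in U\}$, with $\xi(\emptyset):=0$.

\begin{theorem}\label{thm:verifier}
Given a recursively enumerable set $U\subseteq\{0,1\}^*$ and a rational $\varepsilon\in(0,1)$, one can construct a verifier that is $\max(\xi(U),\varepsilon)$-sound and is $\gamma$-complete for every $\gamma$ with $0<\gamma<\xi(U)$.
\end{theorem}

We also need a matching upper bound. It is a standard property of safety objectives, and we prove it in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:usc}
From $\G$, $\lambda$ and $t\in\Q$, one can compute a sequence of rationals whose infimum is $V_\G^{=t}$. Moreover, $\Max$ guarantees $V_\G^{=t}$ with a deterministic strategy.
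\end{lemma}

\begin{proof}[Proof of \cref{thm:main}]
Take $\Sigma$ from \cref{thm:simulation} with $M>|t|$. From $U$ and $\varepsilon$, \cref{thm:simulation,thm:verifier} construct an SG $\G$ over $\Sigma$ with
\begin{equation}\label{eq:sandwich}
1-\max(\xi(U),\varepsilon)\ \le\ V_\G^{=t}\ \le\ 1-\xi(U).
\end{equation}

(1) For a Turing machine $T$, let $U_T:=\{1^n\mid T\text{ halts on the empty input within $n$ steps}\}$. If $T$ halts, then $\xi(U_T)=1$ and the value is $0$. Otherwise $\xi(U_T)=0$ and the value is at least $1-\varepsilon$.

(2) Values are upper semicomputable by \cref{lem:usc}. Conversely, let $v\in[0,1)$ be upper semicomputable. The set $U:=\{o\mid 0.o<1-v\}$ is recursively enumerable, and $\xi(U)=1-v$. For a rational $\varepsilon$ with $0<\varepsilon<1-v$, both sides of~\eqref{eq:sandwich} equal $v$. The value $1$ is obtained from a verifier that always rejects, which is $\gamma$-sound for every $\gamma$.

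(3) The value is $0$ if and only if, for every $j\ge1$, some term of the sequence in \cref{lem:usc} is below $1/j$. This is a $\Pi^0_2$ condition. For hardness, let $U:=\{1^n\mid T\text{ halts on at least $n$ inputs}\}$ and $\varepsilon:=1/2$. By~\eqref{eq:sandwich}, the value is $0$ if and only if $\xi(U)=1$, that is, if and only if $T$ halts on infinitely many inputs.
\end{proof}

We prove \cref{thm:simulation,thm:verifier} in the next two subsections, and then turn to MDPs.

\subsection{Committing to a word through the residual}\label{sec:simulation}

Assume $p\ge2$. We describe a game with rational rewards that works for every target in the \emph{window} $J:=(-1,1)$. Its set of rewards depends only on $\lambda$. Multiplying all rewards by a common denominator larger than $M$ then gives \cref{thm:simulation}.

Fix $k\ge2$ such that $\Lambda:=\lambda^k<1/2$, and put $\hat p:=p^k$ and $\hat q:=q^k$. A \emph{turn} with reward $d$ consists of $k$ steps with rewards $d,0,\dots,0$. It changes the residual from $x$ to $(x-d)/\Lambda$. We use turns of two kinds.
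\begin{itemize}
\item A \emph{writing turn} has reward $e/\hat q$ for an integer $e$ with $|e|<\hat p+\hat q$. It maps $x$ to $(\hat qx-e)/\hat p$.
\item A \emph{reading turn} with bit $\sigma\in\{0,1\}$ has reward $\sigma-\frac12$.
\end{itemize}
Every real $x$ determines an infinite word $\code(x)$. Its first bit $\sigma$ is $1$ if $x>0$ and $0$ otherwise, and its remaining bits are $\code\bigl((x-\sigma+\frac12)/\Lambda\bigr)$.

\begin{lemma}[Commitment]\label{lem:commit}~
\begin{enumerate}
\item Consider a reading turn with bit $\sigma$ from the residual $x$. If $\sigma$ is not the first bit of $\code(x)$, or if $|x|>1$, then the new residual has absolute value greater than $1$.
\item For every $w\in\{0,1\}^*$ there is a non-empty open interval $I_w\subseteq J$ such that, from any residual in $I_w$, the reading turns spelling $w$ keep the residual in $J$.
\item For every $x\in J$ and every non-empty open interval $I\subseteq J$, some non-empty sequence of writing turns leads from $x$ into $I$ and keeps the residual in $J$.
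\end{enumerate}
Here the residual is observed at the end of each turn.
\end{lemma}

\begin{proof}
(1) In both cases $|x-\sigma+\frac12|\ge\frac12$, and $\frac1{2\Lambda}>1$.

(2) Let $I_w:=J$ for the empty word, and $I_{\sigma w}:=\sigma-\frac12+\Lambda I_w$. By induction, $I_{\sigma w}\subseteq(\sigma-1,\sigma)\subseteq J$. The turn with bit $\sigma$ maps $I_{\sigma w}$ onto $I_w$.

(3) Since $\hat p\ge2$, there is $n\ge1$ such that $\hat p^{-n}$ is smaller than the length of $I$. Then $I$ contains a point $y_n$ with $\hat p^ny_n-\hat q^nx\in\Z$. We construct $y_{n-1},\dots,y_0\in J$ with $y_0=x$, keeping
\[
N_i:=\hat p^{\,i}y_i-\hat q^{\,i}x\in\Z .
\]
Given $y_i$, we set $y_{i-1}:=(\hat py_i+e_i)/\hat q$ for an integer $e_i$ to be chosen. Then $N_{i-1}=(N_i+e_i\hat p^{\,i-1})/\hat q$.

Let $i\ge2$. As $\hat p$ and $\hat q$ are coprime, $N_{i-1}$ is an integer for all $e_i$ in one residue class modulo $\hat q$. Adding $\hat q$ to $e_i$ adds $1$ to $y_{i-1}$, so one member of the class gives $y_{i-1}\in[0,1)$. For $i=1$ we take $e_1:=-N_1$, which gives $y_0=x$.

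In all cases $|e_i|=|\hat qy_{i-1}-\hat py_i|<\hat p+\hat q$. The writing turn with reward $e_i/\hat q$ maps $y_{i-1}$ to $y_i$.
\end{proof}

Item 3 is the only place where we use that $1/\lambda$ is not an integer.

\paragraph*{Two gadgets}
For rationals $a<b$, the gadget $\Hit[a,b]$ is a single state of $\Max$, with self-loops of rewards
\[
r_j:=(1-\lambda)\Bigl(a+\frac jq(b-a)\Bigr),\qquad j=0,\dots,q.
\]
Every play in it has its discounted sum in $[a,b]$. The intervals $r_j+\lambda[a,b]$ cover $[a,b]$: the first starts at $a$, the last ends at $b$, and consecutive ones overlap because $(1-\lambda)/q\le\lambda$. So $\Max$ can keep a residual in $[a,b]$ forever. By \cref{prop:residual}, if the gadget is entered with a residual in $[a,b]$, then she can hit the target surely. If it is entered with any other residual, then the target is missed surely.

The gadget $\Miss$ involves no choices. It emits the outcome, $0$ or $1$, of a fair coin at every $k$-th step, and the reward $0$ at the other steps. Since $\Lambda<1/2$, different sequences of outcomes have different discounted sums. So in $\Miss$ the target is missed almost surely, whatever the residual.

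\paragraph*{The game $\G_\V$}
The game starts with a writing turn. In every turn, $\Min$ owns the first step and $\Max$ owns the last. The steps in between have a single action, and the states remember the finitely many data mentioned below. Let $B:=3/\Lambda$.

In the last step of any turn, $\Max$ may \emph{object}, by moving to $\Hit[1,B]$ or to $\Hit[-B,-1]$. If she does not, the turn proceeds as follows.
\begin{itemize}
\item In a writing turn, $\Min$ chooses the reward. He also chooses whether the next turn is a writing turn or a reading turn in the verifier state $z_\init$.
\item In a reading turn in state $z$, $\Min$ chooses the bit $\sigma$, $\Max$ chooses a move $\kappa$, and $z'$ is drawn from $\delta(z,\sigma,\kappa)$. If $z'$ is not terminal, a reading turn in state $z'$ follows. If $z'=\acc$, the play enters $\Miss$. If $z'=\rej$, it enters $\Hit[-1,1]$. If $z'=\rep$, a writing turn follows.
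\end{itemize}
A \emph{round} is a block of writing turns together with the reading turns that follow it. It ends when a gadget is entered or $\rep$ is drawn.

All actions of $\Max$ in a turn have reward $0$. So when she acts, she already knows the residual at the end of the turn. Every turn has a reward of absolute value less than $2$, so a turn that starts in $J$ ends in $(-B,B)$.

\begin{proof}[Proof of \cref{thm:simulation}]
Let the target be in $J$.

(1) Suppose that $\V$ is $\gamma$-sound. $\Max$ plays as follows. If a turn is about to end with a residual outside $J$, she objects and moves to the gadget whose interval contains that residual. When the reading turns of a round begin with residual $x$, she takes the sequence $\chi$ that soundness provides for the word $\code(x)$, and plays it for as long as she does not object. In a $\Hit$ gadget she keeps the residual in the interval.

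Under this strategy every turn starts in $J$, and every $\Hit$ gadget is entered with a residual in its interval. So every play that avoids $\Miss$ has bounded residuals and hits the target. This includes the plays in which $\Min$ writes forever, reads forever, or plays infinitely many rounds.

Fix a strategy of $\Min$. Let $A_i$ be the event that the play enters $\Miss$ in round $i$, and $C_i$ the event that it enters a $\Hit$ gadget in round $i$. Condition on a history at which the reading turns of round $i$ begin, with residual $x$. We may generate the random transitions by sampling a run of $\V$ on $\code(x)$ under $\chi$, and revealing it one step at a time. By \cref{lem:commit}(1), if $\Min$ departs from $\code(x)$, then $\Max$ objects in that same turn. So the play follows the sampled run until the run terminates or $\Max$ objects.

It follows that $A_i$ occurs only if the sampled run accepts, and that $C_i$ occurs whenever the sampled run rejects. Soundness, averaged over these histories, gives $(1-\gamma)\Pr(A_i)\le\gamma\Pr(C_i)$. All the events $A_i$ and $C_i$ are pairwise disjoint. Summing over $i$, the event $A:=\bigcup_iA_i$ satisfies
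\[
(1-\gamma)\Pr(A)\le\gamma\,(1-\Pr(A)).
\]
Hence $\Pr(A)\le\gamma$, and the target is hit with probability at least $1-\gamma$.

(2) Suppose that $w$ and $\eta$ witness $\gamma$-completeness. In every round, $\Min$ steers the residual into $I_w$ by \cref{lem:commit}(3), and then spells $w$. Every round is finite, and by \cref{lem:commit}(2) every turn ends with a residual in $J$. So the target is missed after any objection.

Fix a strategy of $\Max$. Let $A_i$ be the event that, in round $i$, she objects or the play enters $\Miss$. Let $C_i$ be the event that the play enters $\Hit[-1,1]$ in round $i$. Condition on a history at which round $i$ begins. The moves of $\Max$ define a policy $\chi$ of the challenger on $w$, where after an objection we let the run of $\V$ continue with arbitrary moves. The conditional probability of $A_i$ is at least $\acc(w,\chi)$, and that of $C_i$ is at most $\rej(w,\chi)$.

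Thus $(1-\gamma)\Pr(A_i)\ge\gamma\Pr(C_i)$. Moreover, each round is the last one with conditional probability at least $\eta$, so almost surely exactly one of the events $A_i$, $C_i$ occurs. Summing over $i$, the event $A:=\bigcup_iA_i$ satisfies $(1-\gamma)\Pr(A)\ge\gamma(1-\Pr(A))$, that is, $\Pr(A)\ge\gamma$. On $A$ the target is missed almost surely.
\end{proof}

\subsection{Verifying runs of counter machines}\label{sec:verifier}

We now prove \cref{thm:verifier}. Two requirements shape the construction. The challenger sees the coins, so all relevant choices must be made before the first toss. Also, one fixed verifier must have an arbitrarily small error on suitable correct words, since we want to realize values exactly. We meet both by encoding a run as a solution of a system of strict homogeneous inequalities, of which the challenger tests only one.

\paragraph*{Counter machines}
A \emph{counter machine} has finitely many counters and control states, an initial and a final control state, and a finite set of transitions between control states. For each counter $c$, a transition $\tau$ has a guard, either ``$=0$'' or ``$>0$'', and an update $\Delta_c(\tau)\in\{-1,0,1\}$. The update $-1$ requires the guard ``$>0$''. A transition may also output one bit. Transitions that leave the initial state have only guards ``$=0$''. An \emph{accepting run} is a non-empty path from the initial to the final state along which the counters start at $0$, satisfy all guards, and end at $0$.

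From a recursively enumerable set $U$ one can compute a nondeterministic counter machine whose accepting runs output exactly the words of $U$. The machine guesses and outputs a word while recording its number in a counter, runs a semi-decision procedure for $U$~\cite{Min67}, and finally empties its counters. Fix such a machine.

\paragraph*{Certificates}
A \emph{certificate} is a word of the form
\[
\tau_1\,\mathtt a^{m_1}\mathtt b^{e_1}\ \tau_2\,\mathtt a^{m_2}\mathtt b^{e_2}\ \cdots\ \tau_n\,\mathtt a^{m_n}\mathtt b^{e_n}\ \#\,\mathtt a^{m}\,\$,
\]
where $n\ge1$, the exponents are non-negative integers, and $\tau_1\cdots\tau_n$ is a path from the initial to the final control state. The certificates form a prefix-free regular language. Think of $m$ as a unit of length, of $m_j$ as a local copy of that unit, and of $e_j$ as a bound on the error in the copy. For a position $j$ and a counter $c$, put
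\[
S_{j,c}:=-\sum_{i=j}^n\Delta_c(\tau_i)\,m_i .
\]
The \emph{tests} of the certificate are the following integers. Each is attached to a position.
\begin{description}
\item[(T1)] At every position $j$: \ $e_j+m-m_j$ \ and \ $e_j-m+m_j$.
\item[(T2)] At position $1$: \ $m-2(e_1+\dots+e_n)$.
\item[(T3)] At every position $j$, for every counter $c$ with guard ``$=0$'' in $\tau_j$: \ $m-2S_{j,c}$ \ and \ $m+2S_{j,c}$.
\item[(T4)] At every position $j$, for every counter $c$ with guard ``$>0$'' in $\tau_j$: \ $2S_{j,c}-m$.
\end{description}

\begin{lemma}\label{lem:tests}
If all tests of a certificate are positive, then $\tau_1\cdots\tau_n$ is an accepting run. Conversely, for every accepting run and every integer $K\ge1$, there is a certificate with this sequence of transitions all of whose tests are at least $K$.
\end{lemma}

\begin{proof}
Let $v_{j,c}:=-\sum_{i=j}^n\Delta_c(\tau_i)$, so that $v_{j+1,c}=v_{j,c}+\Delta_c(\tau_j)$ and $v_{n+1,c}=0$. Suppose that all tests are positive. By (T1) and (T2), $m>0$ and
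\[
|S_{j,c}-m\,v_{j,c}|\le\sum_{i=1}^n|m_i-m|<\sum_{i=1}^ne_i<\frac m2 .
\]
If the guard of $\tau_j$ on $c$ is ``$=0$'', then (T3) gives $|m\,v_{j,c}|<m$, so the integer $v_{j,c}$ is $0$. In particular $v_{1,c}=0$ for every $c$. If the guard is ``$>0$'', then (T4) gives $v_{j,c}>0$. So the $v_{j,c}$ are the counter values of an accepting run.

For the converse, take $e_j:=K$ and $m_j:=m:=(2n+1)K$. The tests (T1) and (T2) equal $K$. Since $S_{j,c}$ is $m$ times the value of $c$ before $\tau_j$, the tests (T3) and (T4) are at least $m$.
\end{proof}

A test $L$ attached to position $j$ is a sum of \emph{weights} in $\{-2,\dots,2\}$, one for each letter after $\tau_j$. A finite automaton started at $\tau_j$ can compute these weights as it reads the letters. It only has to remember the type of the test, the latest transition, whether that transition is still $\tau_j$, and whether $\#$ has been read. Write $L=L^+-L^-$, where $L^+$ is the sum of the positive weights and $L^-$ is the sum of the absolute values of the negative ones.

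\paragraph*{The verifier}
Letters are encoded by blocks of bits of a fixed length. The verifier rejects as soon as its input ceases to be a prefix of an encoded certificate. Otherwise it terminates exactly when it reads $\$$.

On reading $\tau_j$, the challenger may start one of the tests attached to position $j$. On reading $\tau_1$, the challenger may start the \emph{lottery} instead. No coin is tossed until something has been started, and all later moves are ignored. If nothing has been started when $\$$ is read, the verifier accepts.

\emph{Running a test $L$.} The verifier tosses a fair coin.
\begin{itemize}
\item On heads, it raises a flag with probability $\varepsilon$. At each letter of weight $-h<0$, a raised flag stays up with probability $2^{-h}$. At $\$$, it goes to $\acc$ if the flag is up, and to $\rep$ otherwise.
\item On tails, it raises the flag. At each letter of weight $h>0$, a raised flag stays up with probability $2^{-h}$. At $\$$, it goes to $\rej$ if the flag is up, and to $\rep$ otherwise.
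\end{itemize}
On a certificate, the probabilities of the two verdicts are therefore
\begin{equation}\label{eq:odds}
\acc=\tfrac\varepsilon2\,2^{-L^-},\qquad\rej=\tfrac12\,2^{-L^+},\qquad\text{so that}\qquad\acc=\varepsilon\,2^{L}\cdot\rej .
\end{equation}

\emph{Running the lottery.} At each output bit of $\tau_1\cdots\tau_n$, if no bit has been stored yet, the verifier stores this one with probability $1/2$. At $\$$, it accepts if it has stored a $1$, and rejects otherwise. On a certificate with output $o$, this gives $\acc=0.o$ and $\rej=1-0.o$.

\begin{proof}[Proof of \cref{thm:verifier}]
For soundness, let $\gamma:=\max(\xi(U),\varepsilon)$ and $w\in\{0,1\}^\omega$. If no prefix of $w$ encodes a certificate, then $\acc=0$ for any moves. Otherwise consider the unique such certificate. If it has a test $L\le0$, the challenger starts that test, and~\eqref{eq:odds} gives $\acc\le\varepsilon\cdot\rej\le\gamma\cdot\rej$. If all its tests are positive, then its output $o$ is in $U$ by \cref{lem:tests}. The challenger starts the lottery, so that $\acc=0.o\le\gamma$ and $\rej\ge1-\gamma$. In each case $(1-\gamma)\acc\le\gamma\,\rej$.

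For completeness, let $0<\gamma<\xi(U)$. Choose an accepting run whose output $o$ satisfies $0.o>\gamma$, and an integer $K\ge1$ with $\varepsilon2^K\ge\gamma/(1-\gamma)$. Let $w$ encode the certificate given by \cref{lem:tests}. No coin is tossed before the challenger's last relevant move. So every policy is a probability distribution over finitely many options: start nothing, start the lottery, or start one of the tests. Each option has $\acc>0$ and $(1-\gamma)\acc\ge\gamma\,\rej$, by the choice of $o$ for the lottery and by~\eqref{eq:odds} for the tests. The second inequality is preserved under mixing, and we take for $\eta$ the least value of $\acc$ among the options.
\end{proof}

\subsection{\TDS objectives in Markov decision processes}\label{sec:mdp}

In $\G_\V$ the writer is $\Min$, who loses if he writes forever. In an MDP the writer has to be $\Max$, for whom writing forever would hit the target. We prevent this by interrupting her at random. Long words then have little influence on the value, so we lose the gap of \cref{thm:main}, but exact comparison remains undecidable.

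\begin{theorem}\label{thm:mdp}
Let $\lambda\in(0,1)\cap\Q$ with $1/\lambda\notin\Z$, and let $t\in\Q$. There is a finite alphabet $\Sigma\subset\Z$ such that it is undecidable, given an MDP $\mathcal M$ over $\Sigma$, whether $V_{\mathcal M}^{=t}>1/2$.
\end{theorem}

\begin{proof}
We reduce from the following undecidable problem~\cite{Paz71}, in the form given in~\cite[Theorem~1]{Rot24}. Given a probabilistic finite automaton over $\{0,1\}$ with rational probabilities, is there a word $w$ whose acceptance probability $f(w)$ exceeds $1/2$? Encode $w=w_1\cdots w_n$ as $\bar w:=0w_1\,0w_2\cdots0w_n\,1$. An infinite word has at most one prefix of this form.

As in \cref{sec:simulation}, we use rational rewards and a target in $J$, and rescale at the end. The MDP has one block of writing turns followed by reading turns. $\Max$ makes the choices that $\Min$ made in $\G_\V$, and there are no objections. At the end of every turn, the play is \emph{interrupted} with probability $1/2$. It then enters $\Hit[-1,1]$ or $\Miss$ with equal probability. During the reading turns, the MDP decodes the bits and simulates the automaton. If an encoding $\bar w$ is completed with no interruption, the play enters $\Hit[-1,1]$ if the simulated run accepts, and $\Miss$ otherwise. Almost surely, one of the two gadgets is entered.

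Suppose that $f(w)>1/2$. $\Max$ steers the residual into $I_{\bar w}$ and spells $\bar w$, which takes some number $N$ of turns in total. All these turns end in $J$. So she hits the target with probability $\frac12+2^{-N}\bigl(f(w)-\frac12\bigr)>\frac12$.

Suppose that $f(w)\le1/2$ for all $w$, and fix a strategy. Conditioned on an interruption in a writing turn, the target is hit with probability at most $1/2$. Now condition on a history at which the reading turns begin, with residual $x$. If $\Max$ ever departs from $\code(x)$, then by \cref{lem:commit}(1) that turn and all later ones end outside $[-1,1]$, and the target is missed almost surely. So her probability of success is at most the probability of entering $\Hit[-1,1]$ when $\code(x)$ is spelled. This is $\frac12+2^{-|\bar w|}\bigl(f(w)-\frac12\bigr)$ if $\code(x)$ has a prefix $\bar w$, and $\frac12$ otherwise. Hence the value is at most $1/2$.
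\end{proof}

\section{Thresholds and step utilities}\label{sec:step}

A \emph{step utility} is a function $u\colon\R\to\Q$ that is constant on each open interval determined by finitely many rational \emph{breakpoints}. It has a \emph{spike} at $t$ if $u(t)$ lies outside the closed interval with endpoints $u(t^-)$ and $u(t^+)$. This section shows that spikes are the only obstacle to approximating the value.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\lambda\in(0,1)\cap\Q$ and let $u$ be a step utility.
\begin{enumerate}
\item If $1/\lambda\in\Z$ or $u$ has no spike, then from an SG $\G$ and a rational $\varepsilon>0$ one can compute $V_\G(u)$ with error at most $\varepsilon$.
\item Otherwise there is $\varepsilon>0$ such that no algorithm computes $V_\G(u)$ with error at most $\varepsilon$, even for SGs over a fixed alphabet.
\end{enumerate}
\end{theorem}

The main case of the first item is a single threshold. For $t\in\Q$ and $\theta\in[0,1]\cap\Q$, let $u_{t,\theta}$ be $0$ below $t$, $\theta$ at $t$, and $1$ above $t$. The choices $\theta=0$ and $\theta=1$ give the objectives $\DS>t$ and $\DS\ge t$.

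\begin{theorem}\label{thm:threshold}
Given an SG $\G$, a rational $\lambda=p/q$, a rational $t$ with denominator $b$, and rationals $\theta\in[0,1]$ and $\varepsilon>0$, one can compute a rational $v$ and deterministic finite-memory strategies with which $\Max$ guarantees $v$ and $\Min$ guarantees $v+\varepsilon$ for the utility $u_{t,\theta}$. If $\G$ is an MDP, then $v$ can be computed in time polynomial in $q$, $b$, $\mu$, $1/\varepsilon$ and the size of the input.
\end{theorem}

The time bound covers the Markov chains of~\cite{BGRRV26}, whose rewards sit on transitions. It suffices to delay each reward by one step and to replace $t$ by $\lambda t$.

\subsection{Threshold values can be approximated}

Truncating the game gives lower and upper bounds on the value, but they need not meet, because the sum may equal $t$ with positive probability. We show that they do meet, at an explicit rate, for all residuals outside a finite set. On that finite set we solve a finite game.

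\paragraph*{Finite horizons}
Let $H_n(s,x)$ be the value of the $n$-step game from $s$ in which $\Max$ wants $\sum_{i<n}r_i\lambda^i\ge x$. So $H_0(s,x)$ is $1$ for $x\le0$ and $0$ for $x>0$, and
\begin{equation}\label{eq:bellman}
H_n(s,x)=\opt_a\ \sum_{s'}P(s,a,s')\,H_{n-1}\Bigl(s',\frac{x-\ell(s,a)}\lambda\Bigr).
\end{equation}
Both players have deterministic optimal strategies in this game, and $H_n(s,\cdot)$ is non-increasing. The rewards after the first $m$ steps contribute less than $\rho_m:=R\lambda^m$ in absolute value. Therefore
\begin{equation}\label{eq:compare}
H_n(s,x+\rho_m)\le H_m(s,x)\le H_n(s,x-\rho_m)\qquad\text{for }m\le n.
\end{equation}
For the same reason, from $s$ and for the utility $u_{x,\theta}$, $\Max$ guarantees $H_n(s,x+\rho_n)$ and $\Min$ guarantees $H_n(s,x-\rho_n)$. The distance between these bounds is
\[
g_n(s,x):=H_n(s,x-\rho_n)-H_n(s,x+\rho_n).
\]

Call a rational number \emph{wild} if its reduced denominator has a prime factor in common with $p$.

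\begin{lemma}\label{lem:wild}
Let $x$ be wild with denominator $b'$, let $\varepsilon>0$, and let $K:=|S|\lceil1/\varepsilon\rceil$. If $n\ge K$ and $4\rho_{n-K}<1/(b'p^K)$, then $g_n(s,x)\le\varepsilon$ for every state $s$.
\end{lemma}

\begin{proof}
Suppose that $g_n(s,x)>\varepsilon$. Apply~\eqref{eq:bellman} at $x-\rho_n$ and at $x+\rho_n$, and note that $\rho_n/\lambda=\rho_{n-1}$. A difference of two maxima, or of two minima, is at most the largest of the termwise differences. Hence some action $a$ and some state $s'$ satisfy $g_{n-1}\bigl(s',(x-\ell(s,a))/\lambda\bigr)\ge g_n(s,x)$. Iterating, we obtain states $s_0,\dots,s_K$ and successive residuals $x_0=x,x_1,\dots,x_K$ with $g_{n-i}(s_i,x_i)>\varepsilon$. Put $\rho:=\rho_{n-K}$. By~\eqref{eq:compare} with $m=n-i$,
\begin{equation}\label{eq:drop}
H_n(s_i,x_i-2\rho)-H_n(s_i,x_i+2\rho)>\varepsilon\qquad(0\le i\le K).
\end{equation}

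Let $\pi$ be a prime dividing both $p$ and the reduced denominator of $x$. We have $x_{i+1}=q(x_i-r_i)/p$ with $r_i\in\Z$, and $\pi$ does not divide $q$. So the exponent of $\pi$ in the reduced denominator of $x_i$ increases strictly with $i$, and the $x_i$ are pairwise distinct. They are all multiples of $1/(b'p^K)$. Hence the intervals $[x_i-2\rho,x_i+2\rho]$ are pairwise disjoint.

Some state $s^*$ occurs more than $1/\varepsilon$ times among $s_0,\dots,s_K$. By~\eqref{eq:drop}, the monotone function $H_n(s^*,\cdot)$ decreases by more than $1$ in total. This is impossible, as its values lie in $[0,1]$.
\end{proof}

\begin{proof}[Proof of \cref{thm:threshold}]
We achieve the precision $2\varepsilon$, which suffices. Let $X$ be the finite set of multiples of $1/b$ in $[-R,R]$ that are not wild. For $x\in X$ and $r\in\Sigma$, the reduced denominator of $(x-r)/\lambda$ divides $bp$. If this number is not wild, its denominator divides $b$.

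Let $\mathcal F$ be the game that simulates $\G$ from $(s_\init,t)$, records the residual, and stops as soon as the residual is outside $X$. Its positions are $S\times X$ and finitely many absorbing \emph{exits} $(s,x)$. At an exit, either $|x|>R$, or $x$ is wild with denominator at most $bp$. Choose $n$ as in \cref{lem:wild} for $b'=bp$; it then works for smaller denominators too. We give the plays of $\mathcal F$ the following payoffs.
\begin{itemize}
\item A play that never exits has payoff $\theta$.
\item An exit with $x>R$ has payoff $0$, and an exit with $x<-R$ has payoff $1$.
\item Any other exit $(s,x)$ has a rational payoff $h(s,x)$ with $0\le H_n(s,x+\rho_n)-h(s,x)\le\varepsilon$.
\end{itemize}
In the first two cases the payoff is the true utility, by \cref{prop:residual}. In the third case, by~\eqref{eq:residual} and \cref{lem:wild}, the $n$-step strategies let $\Max$ guarantee $h(s,x)$ and let $\Min$ guarantee $h(s,x)+2\varepsilon$ from the exit onwards.

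Give the reward $\theta$ to every position in $S\times X$, and give each exit its payoff as a recurring reward. Then $\mathcal F$ is a finite perfect-information stochastic game with limit-average payoff. In such games both players have deterministic positional optimal strategies~\cite{LL69}. So these strategies and the rational value $v$ of $\mathcal F$ can be computed by enumeration.

In $\G$, each player follows the optimal strategy of $\mathcal F$ until an exit is reached, and then the $n$-step strategy. With these finite-memory strategies, $\Max$ guarantees $v$ and $\Min$ guarantees $v+2\varepsilon$. The running time for MDPs is analysed in Appendix~\ref{app:proofs}.
\end{proof}

\subsection{Spikes are the only obstacle}

\begin{proof}[Proof of \cref{thm:dichotomy}]
(1) Choose $n$ such that any two breakpoints are more than $2\rho_n$ apart. Consider a history of $n$ steps whose rewards have discounted sum $y$. The utility of the remaining game is $z\mapsto u(y+\lambda^nz)$ for $z\in(-R,R)$, and it has at most one breakpoint there. So it takes some values $c_-$, $c$, $c_+$ below, at and above a rational $t'$.

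Suppose that $u$ has no spike. If $c_-=c_+$, the remaining utility is constant. If $c_-<c_+$, it equals $c_-+(c_+-c_-)u_{t',\theta}$ for a rational $\theta\in[0,1]$, and \cref{thm:threshold} applies. If $c_->c_+$, we negate all rewards and are in the previous case.

Suppose instead that $p=1$. Then no number is wild. The game $\mathcal F$ for $t'$ represents the remaining game exactly, once we use the payoff $c$ for never exiting, $c_-$ for exits with $x>R$, and $c_+$ for exits with $x<-R$.

In both cases, after each history of length $n$ we can compute guarantees of the two players that differ by at most $\varepsilon$. Backward induction over the first $n$ steps gives such guarantees for $\G$.

(2) Let $p\ge2$, and suppose first that $u(t)>c_1\ge c_0$, where $c_0$ and $c_1$ are the two one-sided limits of $u$ at $t$. Fix a rational $\varepsilon_0\in(0,1)$ with
\[
c_2:=(1-\varepsilon_0)\,u(t)+\varepsilon_0c_0>c_1 .
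\]
Take $\Sigma$ from \cref{thm:simulation} with $M=1/\lambda$, and let $R$ be the bound for $\Sigma$. Starting from $x_0=t$, emit the rewards $r_i:=\lfloor x_i\rfloor$ for $i<n$. Then $x_n\in[0,1/\lambda)$ for every $n\ge1$. Fix $n\ge1$ so large that $t$ is the only breakpoint within distance $\lambda^n(R+1/\lambda)$ of $t$.

Given a Turing machine $T$, let $\V$ be the verifier of \cref{thm:verifier} for $U_T$ and $\varepsilon_0$, with $U_T$ as in the proof of \cref{thm:main}. Let $\G$ emit $r_0,\dots,r_{n-1}$ and then continue as $\G_\V$. Its alphabet does not depend on $T$. By~\eqref{eq:residual}, the utility of a play is $u(t)$ if its part in $\G_\V$ hits the target $x_n$, and is $c_0$ or $c_1$ otherwise.

If $T$ does not halt, then $\Max$ guarantees $c_2$. If $T$ halts, then $\Min$ guarantees every number greater than $c_1$. So computing $V_\G(u)$ with error $(c_2-c_1)/3$ would decide the halting problem.

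If $u(t)$ is below both limits, apply this construction to $-u$ and exchange the owners of all states. Both bounds are guarantees given by strategies, so they carry over with the players exchanged and the signs reversed.
\end{proof}

\section{Conclusion}

For every rational discount factor that is not the inverse of an integer, the value of a stochastic game with a \TDS objective can be any upper semicomputable probability, and it cannot be approximated. The positive results of~\cite{BGRRV26} for games therefore cannot be extended to unrestricted strategies. Among step utilities, an exact target favouring one of the players is the only source of inapproximability.

Three questions remain. The first is whether one can decide that the value is $1$. By \cref{lem:usc,prop:residual}, this happens exactly when $\Max$ can hit the target surely, so the question is the deterministic game of~\cite{HR14}. The second is whether the optimal probability of hitting a target in an MDP can be approximated. \Cref{thm:mdp} rules out only exact comparison, and a positive answer would decide \TDS. The third, raised in~\cite{BGRRV26}, is whether the threshold probabilities of Markov chains are always rational.

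\begin{thebibliography}{99}

\bibitem{AFS08}
S.~Akiyama, C.~Frougny, and J.~Sakarovitch.
Powers of rationals modulo 1 and rational base number systems.
\emph{Israel J. Math.}, 168:53--91, 2008.

\bibitem{ABK22}
S.~Almagor, U.~Boker, and O.~Kupferman.
What's decidable about weighted automata?
\emph{Inf. Comput.}, 282, 2022.

\bibitem{AHKKM26}
A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis, and K.~Mallik.
Generalized bidding games: Where bidding and stochastic games meet.
arXiv:2606.29420, 2026.

\bibitem{BGRRV26cat}
N.~Bertrand, P.~Ghorpade, S.~Rajasekaran, S.~Rubin, and M.~Y. Vardi.
Categorizer automata for discounted-sum payoffs.
arXiv:2608.26763, 2026.

\bibitem{BGRRV26}
N.~Bertrand, P.~Ghorpade, S.~Rajasekaran, S.~Rubin, and M.~Y. Vardi.
The stochastic target discounted-sum problem.
arXiv:2609.03670, 2026.

\bibitem{Bok26}
U.~Boker.
Discounted-sum automata -- reductions between the universality problems.
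In \emph{EXPRESS/SOS}, EPTCS 458, pages 56--75, 2026. arXiv:2612.01332.

\bibitem{BH23}
U.~Boker and G.~Hefetz.
On the comparison of discounted-sum automata with multiple discount factors.
In \emph{FoSSaCS}, 2023.

\bibitem{BHO15}
U.~Boker, T.~A. Henzinger, and J.~Otop.
The target discounted-sum problem.
In \emph{LICS}, pages 750--761, 2015.

\bibitem{BCFNS13}
T.~Br\'azdil, T.~Chen, V.~Forejt, P.~Novotn\'y, and A.~Simaitis.
Solvency Markov decision processes with interest.
In \emph{FSTTCS}, 2013. arXiv:1310.3119.

\bibitem{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{FOCS}, pages 462--467, 1989.

\bibitem{Fen16}
D.-J. Feng.
On the topology of polynomials with bounded integer coefficients.
\emph{J. Eur. Math. Soc.}, 18:181--193, 2016.

\bibitem{Fre81}
R.~Freivalds.
Probabilistic two-way machines.
In \emph{MFCS}, pages 33--45, 1981.

\bibitem{HKLOS14}
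N.~Halman, D.~Klabjan, C.-L. Li, J.~Orlin, and D.~Simchi-Levi.
Fully polynomial time approximation schemes for stochastic dynamic programs.
\emph{SIAM J. Discrete Math.}, 28:1725--1796, 2014.

\bibitem{HR14}
P.~Hunter and J.-F. Raskin.
Quantitative games with interval objectives.
In \emph{FSTTCS}, 2014. arXiv:1404.4856.

\bibitem{LL69}
T.~M. Liggett and S.~A. Lippman.
Stochastic games with perfect information and time average payoff.
\emph{SIAM Review}, 11:604--607, 1969.

\bibitem{MHC03}
O.~Madani, S.~Hanks, and A.~Condon.
On the undecidability of probabilistic planning and related stochastic optimization problems.
\emph{Artif. Intell.}, 147:5--34, 2003.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Paz71}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem{Put94}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
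Wiley, 1994.

\bibitem{RRS17}
M.~Randour, J.-F. Raskin, and O.~Sankur.
Percentile queries in multi-dimensional Markov decision processes.
\emph{Formal Methods Syst. Des.}, 50:207--248, 2017.

\bibitem{Rot24}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable.
arXiv:2405.03035, 2024.

\bibitem{Soa87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\bibitem{Whi93}
D.~J. White.
Minimizing a threshold probability in discounted Markov decision processes.
\emph{J. Math. Anal. Appl.}, 173:634--646, 1993.

\bibitem{YS10}
A.~Yakary{\i}lmaz and A.~C.~C. Say.
Succinctness of two-way probabilistic and quantum finite automata.
\emph{Discrete Math. Theor. Comput. Sci.}, 12(4):19--40, 2010.

\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of \cref{lem:usc}]
Let $W_n(s,x)$ be the value of the $n$-step game from the state $s$ and the residual $x$ in which $\Max$ wants $|x_n|\le R$. Then $W_0(s,\cdot)$ is the indicator function of $[-R,R]$, and $W_n$ satisfies the recursion~\eqref{eq:bellman}. So $W_n(s_\init,t)$ is a computable rational number. By \cref{prop:residual}, $W_n$ vanishes for $|x|>R$, it is non-increasing in $n$, and $V_\G^{=t}\le W_n(s_\init,t)$.

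Let $W:=\inf_nW_n$. There are finitely many actions and successors, so $W$ satisfies~\eqref{eq:bellman} with $W$ on both sides. Let $\Max$ always choose an action attaining the maximum in this equation. Against any strategy of $\Min$, the sequence $W(s_n,x_n)$ is then a submartingale. Hence
\[
W(s_\init,t)\le\E[W(s_n,x_n)]\le\Pr(|x_n|\le R).
\]
By \cref{prop:residual}, the events on the right decrease to the event $\DS=t$. So $\Max$ guarantees $W(s_\init,t)$, and this number equals $V_\G^{=t}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:threshold} (running time)]
We have $R\le q(\mu+1)$ and $\lambda\le1-1/q\le e^{-1/q}$. So any integer $n>K+q\ln(4Rbp^{K+1})$ satisfies the hypothesis of \cref{lem:wild} for $b'=bp$. The least such $n$ is polynomially bounded in the stated parameters.

To compute the payoffs $h$, let $N:=\lceil n/\varepsilon\rceil$. Put $\tilde H_0:=H_0$, and obtain $\tilde H_j$ from $\tilde H_{j-1}$ by applying~\eqref{eq:bellman} and rounding down to a multiple of $1/N$. By induction, $0\le H_j-\tilde H_j\le j/N$. So we may take $h(s,x):=\tilde H_n(s,x+\rho_n)$.

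Each $\tilde H_j(s,\cdot)$ is a non-increasing, left-continuous step function whose values are multiples of $1/N$ in $[0,1]$. It therefore has at most $N$ jumps. Each jump has the form $r+\lambda y$, where $r\in\Sigma$ and $y$ is a jump of some $\tilde H_{j-1}(s',\cdot)$. So the jumps are discounted sums of words of length $j$, and have polynomial bit-length. Hence the sorted lists of jumps and values can be computed level by level in polynomial time.

Finally, $|X|\le2Rb+1$, so $\mathcal F$ has polynomial size. If $\G$ is an MDP, then so is $\mathcal F$, and its optimal limit-average payoff can be computed by linear programming~\cite[Chap.~9]{Put94}.
\end{proof}

\end{document}
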